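\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\hG}{\widehat G}
\newcommand{\hY}{\widehat Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\homeo}{\mathrm{Homeo}}
\newcommand{\inte}{\operatorname{int}}

\title{Circle actions for product covered flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calegari proved that the fundamental group of a closed hyperbolic $3$--manifold with a quasigeodesic flow acts faithfully on a circle. We remove both geometric hypotheses: the conclusion holds for every closed oriented $3$--manifold with a flow whose lift to the universal cover is topologically a product. We also prove that the Euler class of every such flow lies in the unit ball of the dual Thurston norm. As corollaries, the Weeks manifold has no product covered flow, and an integer homology sphere with such a flow has left orderable fundamental group.
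\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

A flow on a closed $3$--manifold $M$ is \emph{product covered} if its lift to the universal cover is topologically conjugate to the vertical flow on $\R^2\times\R$. The group $\pi_1(M)$ then acts on the plane $P$ of lifted flowlines. Examples include pseudo-Anosov flows \cite{FM}, quasigeodesic flows on hyperbolic manifolds \cite{Cal06}, flows transverse to fibrations with aspherical fiber, and the horocycle flows of closed hyperbolic surfaces. Even on a hyperbolic manifold, such a flow can fail to be quasigeodesic \cite{Fen94}.

An action on a plane is, by itself, a weak structure. For instance, surface groups act on the plane with every Euler number \cite{Cal04}. An action on a circle is much more restrictive, and for two classes of flows the planar action is known to produce one. Calegari and Dunfield \cite{CD} obtained a circle from the invariant foliations of a pseudo-Anosov flow on an atoroidal manifold, and Fenley \cite{Fen12} compactified the orbit plane of any pseudo-Anosov flow to a disk. Calegari \cite{Cal06} obtained a circle from a quasigeodesic flow on a hyperbolic manifold, using the fibers of the endpoint maps $P\to S^2_\infty$. He deduced that the Weeks manifold has no quasigeodesic flow, and that the Euler class of a quasigeodesic flow has dual Thurston norm at most one. Frankel attached this circle to $P$ \cite{Fra13} and used it to find closed orbits \cite{Fra18}. More recently, Frankel and Landry \cite{FL} used it to replace a quasigeodesic flow by a pseudo-Anosov one. Yazdi \cite{Yaz} surveys the norm inequality for these two classes of flows.

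All of this work begins with a decomposition of $P$ into unbounded sets of asymptotic flowlines. A general product covered flow comes with no such decomposition; Frankel \cite[Section 10]{Fra18} asks whether these flows have a coarsely hyperbolic transverse structure when $M$ is hyperbolic. We show that the circle action and the norm inequality can be obtained without one. They follow from the product structure alone.

\subsection{Conventions}

All $3$--manifolds are closed, connected and oriented. Flows are only assumed to be continuous. We write $e(X)\in H^2(M;\Z)$ for the Euler class of a product covered flow $X$; see Construction \ref{extension}. For a $C^1$ flow it is the Euler class of the normal plane field.

\subsection{Statement of results}

Section \ref{sec2} collects preliminaries. In Section \ref{sec3} we adapt an argument of Birkhoff to find arbitrarily large continua in $P$ whose flowlines stay a bounded distance apart in one time direction. The bound grows with the continuum, so we cannot simply pass to a limit and order ends as in \cite{Cal06}. Instead, in Section \ref{sec4} we extract a sequence of long arcs whose translates are disjoint in a controlled way. In Section \ref{sec5} we order these translates inside a well chosen annulus. This gives our main result.

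\begin{thmA}
Let $M$ be a closed oriented $3$--manifold with a product covered flow $X$. Then the central extension of $\pi_1(M)$ by $\Z$ with class $e(X)$ is left orderable, and there is a faithful homomorphism
$$\rho\colon\pi_1(M)\to\homeo^+(S^1).$$
\end{thmA}

It follows that the Weeks manifold has no product covered flow. It also follows that $\pi_1(M)$ is left orderable when $e(X)=0$, for instance when $M$ is an integer homology sphere.

The substance of Theorem A concerns rational homology spheres, since otherwise $\pi_1(M)$ is left orderable by \cite{BRW}. For manifolds with positive Betti number the interest lies in the Euler class of the action. Note that a nontrivial element of $\pi_1(M)$ fixes a point of $P$ exactly when it is freely homotopic to a positive or negative multiple of a closed orbit.

\begin{thmB}
The homomorphism $\rho$ in Theorem A can be chosen to have Euler class $e(X)$ in each of the following cases:
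\begin{enumerate}
\item $e(X)$ has finite order;
\item the elements of $\pi_1(M)$ with no fixed point in $P$ generate a subgroup of finite index.
\end{enumerate}
\end{thmB}

Case (2) includes every flow without closed orbits. In Section \ref{sec6} we give a separate argument for flows with a closed orbit, and so obtain the norm inequality in all cases.

\begin{thmC}
Let $M$ be a closed oriented $3$--manifold with a product covered flow $X$. Then $e(X)$ lies in the unit ball of the dual Thurston norm on $H^2(M;\R)$.
\end{thmC}

Theorem A extends the faithful action of \cite[Theorem A]{Cal06}, and Theorem C extends the upper bound in \cite[Theorem C]{Cal06}. We have not extended everything in that paper. Our circle depends on choices, we do not produce invariant laminations, and we do not know whether Theorem B holds without hypotheses (1) or (2).

\section{Product covered flows}\label{sec2}

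Fix a product covered flow $X$ on $M$, and put $G=\pi_1(M)$. We write $x\cdot t$ for the lifted flow, $\pi\colon\tM\to P$ for the projection to the orbit plane, and $l_q=\pi^{-1}(q)$. The group $G$ preserves an orientation of $P$, which we fix. Give $\tM$ a Riemannian distance $d$ lifted from $M$, and let $N_R$ denote closed $R$--neighborhoods.

The action of $\R$ on $\tM$ is proper, and $G$ acts cocompactly. So there are a constant $L$ and a nondecreasing function $T$ such that
\begin{equation}\label{uniform}
|t|\le1\ \Rightarrow\ d(x,x\cdot t)\le L,\qquad\qquad d(x,x\cdot t)\le R\ \Rightarrow\ |t|\le T(R).
\end{equation}
The function $\delta(x,q)=d(x,l_q)$ is continuous on $\tM\times P$, and each set
$$D_R(x)=\{q\in P\mid\delta(x,q)\le R\}$$
is compact.

Since $\tM\cong\R^3$, the manifold $M$ is irreducible and aspherical. Hence $G$ is torsion free and not virtually cyclic. We use the following known facts about such groups.

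\begin{thm}\label{groups}\leavevmode
\begin{enumerate}
\item A subgroup of $G$ is left orderable if it has infinite index, or if it has finite index and positive first Betti number.
\item The group $G$ is residually finite, and it has a subgroup of finite index with positive first Betti number.
\end{enumerate}
\end{thm}

Part (1) is due to Howie--Short and Boyer--Rolfsen--Wiest; see \cite[Theorem 1.1 and the proof of Theorem 3.2]{BRW}. Part (2) rests on geometrization and on work of Hempel and Agol \cite{Agol}; see \cite{AFW}. We also use freely that a group is left orderable if its finitely generated subgroups are, and that left orderability is closed under extensions.

\begin{construct}\label{extension}
Identify $P$ with $\R^2$, preserving orientation, and let $B_r$ be the closed disk of radius $r$ about the origin. Let $\hY=(0,\infty)\times\R$ be the universal cover of $\R^2\setminus0$, with polar coordinates $(r,\theta)$. Let $z$ be the deck transformation $\theta\mapsto\theta+2\pi$.

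Outside a large disk, each $g\in G$ lifts to $\hY$. The lifts commute with $z$ and differ by its powers. The pairs consisting of an element $g$ and the germ at $r=\infty$ of one of its lifts form a group $\hG$, and
$$0\to\langle z\rangle\to\hG\to G\to1$$
is a central extension. Its class in $H^2(G;\Z)=H^2(M;\Z)$ is $e(X)$. It does not depend on the identification of $P$ with $\R^2$. For $C^1$ flows it is the Euler class of the normal plane field; see \cite[Construction 6.3 and the proof of Lemma 6.4]{Cal06}, where this identification uses only the product structure.
\end{construct}

We denote the image in $G$ of an element $\hat g\in\hG$ by $g$. We call $z$ \emph{cofinal} for a left order on $\hG$ if $z>1$ and every element lies between two powers of $z$. The next lemma is standard.

\begin{lem}\label{cofinal}
If $\hG$ has a left order for which $z$ is cofinal, then $G$ acts faithfully on $S^1$, preserving orientation, with Euler class $e(X)$.
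\end{lem}

\begin{proof}
The dynamical realization of the order \cite[Theorem 6.8]{Ghys} is a faithful action of $\hG$ on $\R$ with an orbit that is unbounded in both directions and order isomorphic to $\hG$. Since $z$ is cofinal, it has no fixed point, so we may conjugate it to the unit translation. Then $G$ acts faithfully on $\R/\Z$, and $\hG$ is the group of all lifts.
\end{proof}

\section{Stable continua}\label{sec3}

\begin{defn}
A continuum $C\subset P$ is \emph{stable} if there are $x\in\pi^{-1}(C)$ and $R$ such that $C\subset D_R(x\cdot t)$ for all $t\ge0$.
\end{defn}

The \emph{forward ray} from $y\in\tM$ is the set $y\cdot[0,\infty)$.

\begin{lem}\label{fellow}
Let $C$ be stable, and let $\Sigma\subset\pi^{-1}(C)$ be compact. Then the forward rays from points of $\Sigma$ are at uniformly bounded Hausdorff distance from each other.
\end{lem}

\begin{proof}
Take $x$ and $R$ as in the definition, with $R$ so large that $\Sigma$ lies in the compact set $\Sigma'=\pi^{-1}(C)\cap N_R(x)$. Note that $\pi(\Sigma')=C$. Put $T=T(2R+L)$.

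Given $y\in\Sigma'$, call $s\in\R$ a \emph{match} for $t\ge0$ if $d(x\cdot t,y\cdot s)\le R$. Every $t$ has a match, and $0$ is a match for $0$. If $|t-t'|\le1$, then matches for $t$ and $t'$ differ by at most $T$. A match satisfies $d(x,x\cdot t)\le2R+L(|s|+1)$, so $|s|\to\infty$ as $t\to\infty$, uniformly in $y$. Choose $t_0$ so that all matches for $t\ge t_0$ have $|s|>T$. For a given $y$, these matches all have the same sign.

Two points of $\Sigma'$ on one flowline differ by time at most $T$, so the sign depends only on $\pi(y)$. The matches for $t_0$ are bounded, and a limit of matches is a match. So each sign is taken on a closed subset of $C$. The sign at $\pi(x)$ is positive, and $C$ is connected, so it is always positive.

Thus the matches for $t=0,1,2,\dots$ run from $0$ to $+\infty$ in steps of size at most $T$. This bounds the Hausdorff distance between the forward rays from $x$ and $y$, independently of $y$.
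\end{proof}

The \emph{filling} of a continuum in $P$ is its union with the bounded components of its complement.

\begin{lem}\label{operations}
Translates and fillings of stable continua are stable. So is the union of two stable continua that intersect.
\end{lem}

\begin{proof}
The statement about translates is clear. By cocompactness, for every $R$ there is $R'$ such that each $D_R(y)$ lies in a disk contained in $D_{R'}(y)$. This proves the statement about fillings.

Suppose $C$ and $C'$ intersect and are stable, with base points $x$ and $x'$. By Lemma \ref{fellow}, the forward rays from $x$ and $x'$ are at finite Hausdorff distance. So $\delta(x\cdot t,q)$ is bounded for $t\ge0$ and $q\in C\cup C'$.
\end{proof}

The next proof is a large scale version of an argument going back to Birkhoff \cite{Bir}, which is familiar from the theory of expansive systems \cite{Mane,Kato}.

\begin{lem}\label{birkhoff}
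After possibly reversing the flow, there are stable continua $K_n$ and points $p_n,q_n\in K_n$ such that the $p_n$ stay in a compact set and $q_n\to\infty$.
\end{lem}

\begin{proof}
Fix a compact set $\Omega\subset\tM$ with $G\Omega=\tM$, a point $x\in\tM$, and a positive integer $R$. The function
$$f_j(q)=\max_{|t|\le j}\delta(x\cdot t,q)$$
is continuous and unbounded, and it vanishes at $\pi(x)$. Follow a path from $\pi(x)$ until $f_j$ first takes the value $R$. This gives a continuum $C_j\ni\pi(x)$ on which $f_j\le R$, and a time $t_j\in[-j,j]$ such that $\delta(x\cdot t_j,\cdot)$ takes the value $R$ on $C_j$.

Suppose $t_j\le0$ for infinitely many $j$. Choose $g_j\in G$ with $x_j=g_j(x\cdot t_j)\in\Omega$. Then
$$\pi(x_j)\in g_jC_j\subset D_R(x_j\cdot t)\qquad\text{for }0\le t\le j.$$
Along a subsequence, $x_j$ converges to some $x_R\in\Omega$, and $g_jC_j$ converges in the Hausdorff topology to a continuum. This continuum is stable. It contains $\pi(x_R)$ and a point $q$ with $\delta(x_R,q)=R$. If instead $t_j\ge0$ for infinitely many $j$, the same holds for the reversed flow. One of these alternatives occurs for infinitely many $R$, and the lemma follows.
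\end{proof}

Reversing the flow does not change the action on $P$ or the group $\hG$. We assume from now on that Lemma \ref{birkhoff} holds for $X$ itself.

For a stable continuum $K$, let $H(K)$ be the subgroup generated by all $g$ with $gK\cap K\ne\emptyset$. Then $gK$ and $hK$ are disjoint unless $g$ and $h$ lie in the same left coset of $H(K)$. Any finite union of $H(K)$--translates of $K$ lies in a connected one, and the latter is stable by Lemma \ref{operations}.

\begin{lem}\label{finite_index}
If $H(K)$ has finite index in $G$, then every compact subset of $P$ lies in a stable continuum.
\end{lem}

\begin{proof}
Put $H=H(K)$. We show that each $q\in P$ lies in a bounded complementary component of some connected finite union of $H$--translates of $K$. A compact set then lies in the filling of a single such union, which is stable.

Choose $x\in\pi^{-1}(K)$ and a finite symmetric generating set $S$ of $H$. Map the Cayley graph of $H$ equivariantly into $\tM$, sending $1$ to $x$. Let $C$ be a connected finite union of $H$--translates of $K$ which contains $\pi(x)$ and $S\pi(x)$. Choose $R_0$ and an open disk $\Delta\subset D_{R_0}(x)$ containing $C$ and the projections of the edges at $x$. Since $H$ acts cocompactly, there is $R_1$ such that every loop in $\tM$ is homotopic, within its $R_1$--neighborhood, to an edge loop.

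Let $R=R_0+R_1$ and $N=N_R(l_q)$, and choose $y\in l_q$. The open balls of radius $R+L+1$ about the points $y\cdot k$, $k\in\Z$, cover $N$. Let $\psi_k$ be a subordinate partition of unity on $N$, and put $f=\sum k\psi_k$. By \eqref{uniform}, the map $f\colon N\to\R$ is proper, and $f(y\cdot t)-t$ is bounded. Hence the restriction $\bar H^1_c(N)\to\bar H^1_c(l_q)=\Z$ in Alexander cohomology is onto. By Alexander duality \cite[Theorem 6.9.10]{Spa}, the map
$$H_1(\tM\setminus N)\to H_1(\tM\setminus l_q)=H_1(P\setminus q)$$
is onto. So there is an edge loop whose vertices $h_ix$ are at distance greater than $R_0$ from $l_q$, and whose projection has nonzero winding number about $q$. In particular, $q\notin h_i\Delta$ for all $i$.

The set $C'=\bigcup h_iC$ is connected and misses $q$. Suppose that some proper ray from $q$ to infinity misses $C'$. The projection of the edge from $h_ix$ to $h_{i+1}x$ has its endpoints in $h_iC$. It is therefore homotopic in $h_i\Delta$, relative to its endpoints, to a path so close to $h_iC$ that it misses the ray. This makes the winding number zero, a contradiction. So $q$ lies in a bounded component of $P\setminus C'$.
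\end{proof}

\section{Separating sequences}\label{sec4}

The \emph{angular variation} of an arc in $\R^2\setminus0$ is $\max\theta-\min\theta$, taken over a lift of the arc to $\hY$.

\begin{defn}
A \emph{separating sequence} consists, for each $n$, of a $G$--set $\CC_n$ of \emph{colors}, two distinct elements $c_n^+,c_n^-\in\CC_n$, and two arcs $K_n^+,K_n^-\subset P$, with the following properties.
\begin{enumerate}
\item[(S1)] The initial points of the arcs $K_n^\pm$ stay in a compact set, and their final points tend to infinity.
\item[(S2)] For each $g\in G$ there is a compact set $Q_g\subset P$ such that, for all large $n$ and all signs $\epsilon,\eta$,
$$gc_n^\epsilon\ne c_n^\eta\quad\Rightarrow\quad gK_n^\epsilon\cap K_n^\eta\subset Q_g.$$
\item[(S3)] The stabilizer of $c_n^+$ is left orderable.
\end{enumerate}
The sequence is \emph{straight} if, for some oriented identification of $P$ with $\R^2$, the arcs $K_n^+$ miss the origin and have uniformly bounded angular variation.
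\end{defn}

We say that $gK_n^\epsilon$ has color $gc_n^\epsilon$. Arcs of the same color are allowed to cross. The goal of this section is the following.

\begin{prop}\label{existence}
Every product covered flow has a separating sequence. Under hypothesis (2) of Theorem B it has a straight one.
\end{prop}

\subsection{The case of finite index}

We first treat the flows that arise in Lemma \ref{finite_index}. Seifert fibrations and linear flows on the $3$--torus are of this kind.

\begin{lem}\label{equicontinuous}
If every compact subset of $P$ lies in a stable continuum, then there is a straight separating sequence.
\end{lem}

\begin{proof}
Fix $x\in\tM$ and put $\gamma(t)=x\cdot t$ for $t\ge0$. We also write $\gamma$ for the image. By Lemma \ref{fellow}, every translate $g\gamma$ is at finite Hausdorff distance from $\gamma$. Moreover, for each compact $D\subset P$ there is $R$ such that
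\begin{equation}\label{nested}
gD\cap D\ne\emptyset\quad\Rightarrow\quad g\gamma\subset N_R(\gamma)\ \text{ or }\ g^{-1}\gamma\subset N_R(\gamma).
\end{equation}
Indeed, take a compact set $\Sigma\ni x$ with $D\subset\pi(\Sigma)$. A flowline over $gD\cap D$ meets both $\Sigma$ and $g\Sigma$. So it contains a forward ray uniformly close to $\gamma$ and a forward ray uniformly close to $g\gamma$. One of these two rays contains the other.

By Theorem \ref{groups} there is a normal subgroup $G_0$ of finite index with $V=H_1(G_0;\R)\ne0$. Conjugation gives an action of the finite group $G/G_0$ on $V$. Fix an invariant inner product. Choose a continuous map $\Phi\colon\tM\to V$ with $\Phi(x)=0$ and
$$\Phi(hy)=\Phi(y)+[h]\qquad\text{for }h\in G_0.$$
By cocompactness, $|\Phi(y)-\Phi(y')|$ is bounded in terms of $d(y,y')$. For each $g\in G$, the function $\Phi(gy)-g\Phi(y)$ is $G_0$--invariant, and hence bounded. Put
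$$A_R=\{h\in G_0\mid h\gamma\subset N_R(\gamma)\}.$$
We now choose an element $a\in G_0$ and a set of colors $\CC$, independent of $n$.

\smallskip\noindent
\emph{Case 1: for every $R$, the image of $A_R$ in $V$ is bounded.}
Choose $a\in G_0$ with $[a]\ne0$. Let $\CC=V$ and $c^\pm=\pm[a]$. The stabilizer of $c^+$ contains $G_0$ and fixes a nonzero vector of $V$. So it has finite index and positive first Betti number, and it is left orderable.

\smallskip\noindent
\emph{Case 2: for some $R$, the image of $A_R$ in $V$ is unbounded.}
We claim that $\Phi(\gamma(t))$ tends to infinity, and that its direction converges.

Let $h\in A_R$, put $v=[h]$, and choose $f(t)\ge0$ with $d(h\gamma(t),\gamma(f(t)))\le R$. Put $T=T(2R+L)$. Then $|f(t)-f(t')|\le T$ whenever $|t-t'|\le1$. There is a constant $E$, independent of $h$, such that
\begin{equation}\label{drift}
|s-f(t)|\le T\quad\Rightarrow\quad|\Phi(\gamma(s))-\Phi(\gamma(t))-v|\le E.
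\end{equation}
If $|v|$ is large enough, this forces $|f(t)-t|>T+1$ for every $t$. The sign of $f(t)-t$ is then constant. Since $f(0)\ge0$, we have $f(t)>t+T+1$ for every $t$.

Each $s\ge f(0)$ therefore lies within $T$ of $f(t)$ for some $t$, and necessarily $t<s-1$. Apply \eqref{drift} repeatedly, until the parameter drops below $f(0)$. If this takes $k$ steps, we obtain $t\in[0,f(0))$ with
$$|\Phi(\gamma(s))-\Phi(\gamma(t))-kv|\le kE.$$
Since $f$ is bounded on bounded sets, $k\to\infty$ as $s\to\infty$. For $|v|>E$ it follows that $\Phi(\gamma(s))\to\infty$, and that every limiting direction makes an angle at most $\arcsin(E/|v|)$ with $v$. As $|v|$ can be arbitrarily large, the direction converges to a unit vector $u$. This proves the claim.

Each $g\gamma$ is at finite Hausdorff distance from $\gamma$, so $G$ fixes $u$. Thus some $G$--invariant functional on $V$ is nonzero on $u$. The space of invariant functionals is $H^1(G;\R)$, so there is a homomorphism $\chi\colon G\to\Z$ whose associated functional is nonzero on $u$. In particular, $G$ is left orderable. Moreover, $|\chi(\Phi(\gamma(t)))|\to\infty$. If $h\in A_{R'}\cap\ker\chi$, then $hx$ is within $R'$ of a point $\gamma(t)$ at which $\chi\circ\Phi$ is bounded in terms of $R'$. Hence
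\begin{equation}\label{finite}
A_{R'}\cap\ker\chi\ \text{ is finite for every }R'.
\end{equation}

Since $G_0$ is not cyclic, we can choose $a\ne1$ in $G_0\cap\ker\chi$. Call two nontrivial elements of $G$ equivalent if a positive power of one equals a positive power of the other. Let $\CC$ be the set of equivalence classes, with $G$ acting by conjugation, and let $c^\pm$ be the class of $a^{\pm1}$. These two classes are distinct because $G$ is torsion free.

\smallskip
In either case, let $C$ be the image of a path from $\pi(x)$ to $a\pi(x)$, and put
$$W^\pm=\bigcup_{m\ge0}a^{\pm m}C.$$
By \eqref{nested}, together with the hypothesis of Case 1 or with \eqref{finite}, each compact set meets only finitely many of the sets $a^mC$. So $W^\pm$ is the image of a proper path, and it contains a properly embedded ray $\sigma^\pm$.

Suppose $gW^\epsilon\cap W^\eta$ is not compact. Then $ga^{\epsilon m_i}C$ meets $a^{\eta n_i}C$ for strictly increasing sequences $m_i$ and $n_i$. Put $b=ga^\epsilon g^{-1}$. The elements
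$$h_i=a^{-\eta n_i}b^{m_i}\in G_0$$
satisfy $h_i(gC)\cap C\ne\emptyset$. By \eqref{nested}, there is $R'$ such that $h_i$ or $h_i^{-1}$ lies in $A_{R'}$ for each $i$. In Case 1, the vectors $m_i\,gc^\epsilon-n_i\,c^\eta$ are bounded. Since $gc^\epsilon$ and $c^\eta$ have the same nonzero length, they are equal. In Case 2, \eqref{finite} gives $h_i=h_j$ for some $i<j$. Then $b^{m_j-m_i}=a^{\eta(n_j-n_i)}$, and again $gc^\epsilon=c^\eta$.

So longer and longer initial segments of $\sigma^\pm$ form a separating sequence. By the Schoenflies theorem we may identify $P$ with $\R^2$ so that $\sigma^+=[1,\infty)\times\{0\}$. The sequence is therefore straight.
\end{proof}

\subsection{Free arcs}

Let $g$ be an orientation preserving homeomorphism of the plane without fixed points. A set $U$ is \emph{free} if $gU\cap U=\emptyset$. We use two standard theorems.

\begin{itemize}
\item Brouwer's plane translation theorem (see \cite{Gui}): there is a properly embedded line $\lambda$ which is free and separates $g\lambda$ from $g^{-1}\lambda$.
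\item Franks' lemma \cite[Proposition 1.3]{Franks}: there is no cyclic sequence of disjoint free open disks $U_1,\dots,U_k$ such that, for each $i$ modulo $k$, some positive iterate of $U_i$ meets $U_{i+1}$.
\end{itemize}
The case $k=1$ of Franks' lemma shows that every forward or backward orbit of $g$ is unbounded. The following is a variant of a classical lemma of Brouwer on translation arcs.

\begin{lem}\label{brouwer}
There are an oriented identification of the plane with $\R^2$ and a radius $r$ such that every free arc disjoint from $B_r$ has angular variation less than $3\pi$.
\end{lem}

\begin{proof}
Make $\lambda$ the vertical axis, with $g\lambda$ on its right. Let $U^+$ and $U^-$ be the closed right and left half planes. Then $gU^+\subset\inte U^+$ and $g^{-1}U^-\subset\inte U^-$. Join the origin $o$ to $go$ by an arc $\tau$ whose interior lies between $\lambda$ and $g\lambda$. The set $\tau\setminus\{go\}$ is free. The sets
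$$\bigcup_{k\ge0}g^k\tau\subset U^+\qquad\text{and}\qquad\bigcup_{k\ge1}g^{-k}\tau\subset U^-$$
are connected and unbounded, and both contain $o$. Choose $r$ with $\tau\subset B_r$.

Suppose $J$ is a free arc that misses $B_r$ and has angular variation at least $3\pi$. Each of $U^\pm$ contains a subarc of $J$ joining the two components of $\lambda\setminus o$. So $J$ meets both of the sets above. Since $J$ misses $\tau$, there are $y,y'\in\tau\setminus\{go\}$ and $j,k>0$ with $g^ky\in J$ and $g^{-j}y'\in J$. Thicken $J$ and the subarc of $\tau$ between $y$ and $y'$ to disjoint free open disks. These two disks contradict Franks' lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Take $K_n$, $p_n$, $q_n$ from Lemma \ref{birkhoff}, and put $H_n=H(K_n)$. If some $H_n$ has finite index, apply Lemmas \ref{finite_index} and \ref{equicontinuous}. Otherwise every $H_n$ is left orderable, by Theorem \ref{groups}.

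Choose a finite set that generates a subgroup of finite index in $G$. Under hypothesis (2) of Theorem B, choose it to consist of elements without fixed points in $P$. After passing to a subsequence, some element $s$ of this set lies in no $H_n$.

Enumerate $G$. Let $K_n^+$ be an arc from $p_n$ to $q_n$ in a neighborhood of $K_n$. We take the neighborhood so small that $gK_n^+\cap K_n^+=\emptyset$ whenever $g\notin H_n$ is among the first $n$ elements of $G$. Put
$$K_n^-=sK_n^+,\qquad\CC_n=G/H_n,\qquad c_n^+=H_n,\qquad c_n^-=sH_n.$$
This is a separating sequence, with every $Q_g$ empty.

For large $n$, the arc $K_n^+$ is free for $s$. Suppose $s$ has no fixed point, and take coordinates and a radius $r$ from Lemma \ref{brouwer}. Choose $r'>r$ so that $B_{r'}$ contains all the $p_n$. Replace $K_n^+$ by its subarc after its last point in $B_{r'}$. The resulting sequence is straight.
\end{proof}

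\section{Construction of the circle actions}\label{sec5}

\subsection{Ordering arcs along a curve}

Let $\Gamma$ be a Jordan curve surrounding the origin. Its preimage $\widehat\Gamma\subset\hY$ is a properly embedded line, which we orient so that $z$ moves points forward. Suppose $\alpha,\beta\subset\hY$ are disjoint compact arcs that both meet $\widehat\Gamma$. We write $\alpha<_\Gamma\beta$ if the first point of $\widehat\Gamma$ in $\alpha\cup\beta$ belongs to $\alpha$.

The arcs may double back many times, so this relation can depend on $\Gamma$. Planarity limits the dependence, in the manner familiar from Davenport--Schinzel sequences.

\begin{lem}\label{alternation}
Let $\Gamma_1,\dots,\Gamma_4$ be disjoint Jordan curves surrounding the origin, nested in this order. It is impossible to have $\alpha<_{\Gamma_i}\beta$ for $i=1,3$ and $\beta<_{\Gamma_i}\alpha$ for $i=2,4$.
\end{lem}

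\begin{proof}
Suppose otherwise, and let $\sigma_i$ be the initial ray of $\widehat\Gamma_i$, up to its first point in $\alpha\cup\beta$. The rays $\sigma_1,\sigma_3$ and a subarc of $\alpha$ form a properly embedded line $\lambda$ in the plane $\hY$. The connected set $\sigma_2\cup\beta\cup\sigma_4$ misses $\lambda$.

Choose an arc from $\widehat\Gamma_2$ to $\widehat\Gamma_4$ which misses $\widehat\Gamma_1$ and crosses $\widehat\Gamma_3$ exactly once. For large $k$, its image under $z^{-k}$ joins $\sigma_2$ to $\sigma_4$ and crosses $\lambda$ exactly once. So $\lambda$ separates $\sigma_2$ from $\sigma_4$, a contradiction.
\end{proof}

\subsection{Ordering the central extension}

An arc \emph{spans} a closed annulus if it lies in the annulus and joins its two boundary circles.

\begin{prop}\label{order}
If there is a separating sequence, then $\hG$ is left orderable. If there is a straight one, then $\hG$ has a left order for which $z$ is cofinal.
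\end{prop}

\begin{proof}
Let $I=\hG\times\{+,-\}$, with $\hG$ acting by left multiplication on the first factor. At stage $n$, give $(\hat g,\epsilon)\in I$ the color $gc_n^\epsilon$.

\smallskip\noindent
\emph{Step 1: a finite approximation.}
Let $\widehat F\subset\hG$ be a finite symmetric set containing $1$. Let $F$ be its image in $G$, and put $I_F=\widehat F\times\{+,-\}$. Choose $r_0$ so large that:
\begin{itemize}
\item $B_{r_0}$ contains the initial points of all the $K_n^\pm$, and the sets $hQ_{h^{-1}g}$ for $g,h\in F$;
\item over the complement of $B_{r_0}$, the elements of $\widehat F$ are represented by lifts, and any two of these compose according to the group law.
\end{itemize}
Choose $r_0<r_1<r_2<\cdots$ with $gB_{r_i}\subset\inte B_{r_{i+1}}$ for all $g\in F$. Put $m=3|I_F|^2+1$ and $N=2m+3$. We call the $m$ disjoint annuli
$$\{r_{2j}<r<r_{2j+2}\},\qquad1\le j\le m,$$
\emph{windows}.

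For large $n$, the arc $K_n^\pm$ has a subarc $J^\pm$ spanning $\{r_1\le r\le r_N\}$. Choose a lift $\widehat J^\pm\subset\hY$. For $u=(\hat g,\epsilon)\in I_F$, put $\alpha_u=\hat g\widehat J^\epsilon$. The arc $gJ^\epsilon$ misses $B_{r_0}$, and it runs from inside $B_{r_2}$ to outside $B_{r_{N-1}}$. So $\alpha_u$ meets $\widehat\Gamma$ for every Jordan curve $\Gamma$ which lies in a window and surrounds the origin. By (S2), if $n$ is large, then $\alpha_u$ and $\alpha_v$ are disjoint whenever $u$ and $v$ have different colors.

Call a window \emph{bad} for such a pair $u,v$ if it contains two curves that order $\alpha_u$ and $\alpha_v$ oppositely. By Lemma \ref{alternation}, each pair has at most three bad windows. So there is a window which is not bad for any pair. Let $\Gamma$ be the round circle $r=r_{2j+1}$ in this window. For $g\in F$, the curve $g\Gamma$ lies in the same window and surrounds the origin.

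Write $u\preceq v$ if the first point of $\alpha_u$ on $\widehat\Gamma$ does not come after the first point of $\alpha_v$. This is a total preorder on $I_F$. Write $\prec$ for the associated strict relation. Whenever all the terms lie in $I_F$, and $\hat g\in\widehat F$, the following hold.
\begin{enumerate}
\item[(a)] Elements of different colors are never tied, and $u\prec zu$.
\item[(b)] If $u$ and $v$ have different colors, then $u\prec v$ if and only if $\hat gu\prec\hat gv$.
\end{enumerate}
Part (a) is immediate. For (b), note that $\hat g$ carries $\widehat\Gamma$ to $\widehat{g\Gamma}$, preserving orientation. Hence
$$\alpha_u<_\Gamma\alpha_v\iff\alpha_{\hat gu}<_{g\Gamma}\alpha_{\hat gv}\iff\alpha_{\hat gu}<_\Gamma\alpha_{\hat gv},$$
where the second equivalence comes from the choice of window.

\smallskip\noindent
\emph{Step 2: passing to a limit.}
Carry out Step 1 for a sequence of sets $\widehat F$ exhausting $\hG$, with $n\to\infty$. Pass to a subsequence along which, for each $u,v\in I$, the statements ``$u\preceq v$'' and ``$u$ and $v$ have the same color'' are eventually constant. We obtain a total preorder on $I$ and a $\hG$--invariant partition of $I$ into colors, satisfying (a) and (b).

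Put $u_0=(1,+)$. Let $H\subset G$ consist of the elements that eventually fix $c_n^+$. The stabilizer of the color of $u_0$ is the preimage $\widehat H$ of $H$. By (S3), every finitely generated subgroup of $H$ is left orderable. So $H$ and $\widehat H$ are left orderable.

\smallskip\noindent
\emph{Step 3: an invariant order.}
Say that $u$ and $v$ are in the same \emph{block} if they have the same color, and $w\prec u\Leftrightarrow w\prec v$ for every $w$ of another color. By (b), $\hG$ permutes the blocks. If $u\preceq w\preceq v$ and $u,v$ are in one block, then $w$ is in that block too. So $\preceq$ induces a total order on the set of blocks.

This order is $\hG$--invariant. Indeed, suppose $u\prec v$ lie in different blocks. Then either their colors differ, or $u\prec w\prec v$ for some $w$ of another color. In both cases (b) gives $\hat gu\prec\hat gv$.

Let $b_0$ be the block of $u_0$. Its stabilizer lies in $\widehat H$, so we can choose a left order on the stabilizer. Declare $\hat g$ to be positive if $\hat gb_0>b_0$, or if $\hat gb_0=b_0$ and $\hat g$ is positive in the stabilizer. This is a left order on $\hG$.

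\smallskip\noindent
\emph{Step 4: cofinality.}
Now suppose that the sequence is straight. Work in coordinates in which $K_n^+$ has angular variation at most $\Theta$. Fix a finite symmetric generating set $\widehat S\ni1$ of $\hG$, with image $S$ in $G$. Choose a radius $a$ so that $\inte B_a$ contains the initial points of all the $K_n^\pm$ and the sets $Q_s$ for $s\in S$. We also require the elements of $\widehat S$ to be represented by lifts over the complement of $B_a$.

Fix $b>a$, and let $n$ be large. We claim that every subarc of $sK_n^\epsilon$, $s\in S$, which lies in the annulus $A=\{a\le r\le b\}$ has angular variation at most $\Theta+4\pi$.

To see this, take a subarc of $K_n^+$ spanning $A$. Its lifts cut the preimage of $A$ into regions of angular width at most $\Theta+2\pi$. This bounds the variation of every arc in $A$ disjoint from it. By (S2), the bound applies to the subarcs whose color is not $c_n^+$, and in particular to a subarc of $K_n^-$ spanning $A$. The subarcs of color $c_n^+$ are disjoint from this last arc, so their variation is at most $\Theta+4\pi$. This proves the claim.

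Fix $a'$ with $sB_a\subset\inte B_{a'}$ for all $s\in S$. In Step 1, take $\widehat F\supset\widehat S$ and $r_0>a'$, and choose $\widehat J^\pm$ as follows. Take a subarc $E^\pm\subset K_n^\pm$ spanning $\{a'\le r\le r_N\}$. Lift it to an arc $\widehat E^\pm$ whose inner endpoint lies in $\{a'\}\times[0,2\pi]$, and choose $\widehat J^\pm\subset\widehat E^\pm$.

For $\hat s\in\widehat S$, the claim with $b=r_{N+1}$ shows that $sE^\pm$ has angular variation at most $\Theta+4\pi$. One endpoint of $\hat s\widehat E^\pm$ lies in the fixed compact set $\hat s(\{a'\}\times[0,2\pi])$. So for $v\in\widehat S\times\{+,-\}$, the function $|\theta|$ is bounded on $\alpha_v$, independently of $\widehat F$ and $n$. Since $\Gamma$ is round, there is an integer $k>0$ such that, in the limit,
$$z^{-k}u_0\prec v\prec z^ku_0\qquad\text{for all }v\in\widehat S\times\{+,-\}.$$

The element $v=(1,-)$ is not in $b_0$. So $z$ does not fix $b_0$, and (a) gives $zb_0>b_0$. Also $z^{-k}b_0\le\hat sb_0\le z^kb_0$ for all $\hat s\in\widehat S$. Since $z$ is central, every $\hat g$ of word length $j$ satisfies
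$$z^{-kj}b_0\le\hat gb_0\le z^{kj}b_0.$$
Thus $z$ is cofinal for the order of Step 3.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorems A and B]
By Propositions \ref{existence} and \ref{order}, the group $\hG$ is left orderable.

Suppose $e(X)$ has finite order $m$. Then there is a homomorphism $\varphi\colon\hG\to\Z$ with $\varphi(z)=m$. Order $\hG$ first by the value of $\varphi$, and then by a left order on $\ker\varphi$. For this order $z$ is cofinal. Lemma \ref{cofinal} gives a faithful action of $G$ on $S^1$ with Euler class $e(X)$.

Suppose $e(X)$ has infinite order. Then $b_1(M)=b_2(M)>0$, and $G$ is left orderable by Theorem \ref{groups}. It therefore acts faithfully on $\R$, and hence on $S^1$. This completes the proof of Theorem A and of case (1) of Theorem B.

In case (2) of Theorem B, Proposition \ref{existence} gives a straight separating sequence. The conclusion follows from Proposition \ref{order} and Lemma \ref{cofinal}.
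\end{proof}

The use of $\varphi$ above is the standard passage between circular orders and left orders on finite cyclic covers; compare \cite{CD,BC}.

\begin{cor}
The Weeks manifold has no product covered flow.
\end{cor}

\begin{proof}
Its fundamental group has no faithful action on the circle, by \cite{CD}.
\end{proof}

\begin{cor}
If $X$ is product covered and $e(X)=0$, then $\pi_1(M)$ is left orderable. In particular, this holds for every integer homology sphere with a product covered flow.
\end{cor}

\begin{proof}
In this case $G$ is a subgroup of $\hG\cong G\times\Z$.
\end{proof}

\section{Product covered flows and the Thurston norm}\label{sec6}

A class $e$ lies in the unit ball of the dual Thurston norm \cite{Thu} if
\begin{equation}\label{MW}
|e[\Sigma]|\le\max(0,-\chi(\Sigma))
\end{equation}
for every closed, connected, oriented surface $\Sigma$ in $M$. The Milnor--Wood inequality \cite{Mil,Wood} says that \eqref{MW} holds for the Euler class of any orientation preserving action of $\pi_1(\Sigma)$ on the circle. To handle flows with a closed orbit, we apply the argument behind that inequality to a punctured plane.

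\subsection{Punctured planes}

The following construction is the Nielsen--Thurston ordering; see \cite{SW}.

\begin{construct}\label{nielsen}
Let $D\subset\R^2$ be a closed round disk, and let $Z\subset\R^2\setminus D$ be nonempty, closed and discrete. Put $Y_Z=\R^2\setminus(Z\cup\inte D)$. In the universal cover of $Y_Z$, choose a boundary line $\partial_0$, oriented by the anticlockwise direction on $\partial D$. Let $\tau$ be the deck transformation that translates $\partial_0$ forward by one period.

Let $\Lambda_Z$ be the set of the other boundary lines. It is nonempty because $\pi_1(Y_Z)$ is not cyclic. Finitely many elements of $\Lambda_Z$ can be joined to $\partial_0$ by disjoint arcs, and the order of the feet of these arcs does not depend on the choices. This defines a total order on $\Lambda_Z$, which $\tau$ preserves. Since $\tau$ acts properly, for any $\lambda,\mu\in\Lambda_Z$ we have $\tau^{-k}\lambda<\mu<\tau^k\lambda$ for all large $k$.

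A homeomorphism $Y_Z\to Y_{Z'}$ which is the identity on $\partial D$ has a unique lift which is the identity on $\partial_0$. It induces an order isomorphism $\Lambda_Z\to\Lambda_{Z'}$ commuting with $\tau$. This isomorphism depends only on the isotopy class relative to $\partial D$.

The Dehn twist about $\partial D$ acts as $\tau^{\pm1}$. Any other nontrivial Dehn twist fixes an essential arc from $\partial D$ to itself, and so fixes an element of $\Lambda_Z$. Hence every Dehn twist $f$, of either sign, satisfies
\begin{equation}\label{twist}
\tau^{-1}\lambda\le f\lambda\le\tau\lambda\qquad\text{for all }\lambda\in\Lambda_Z.
\end{equation}
\end{construct}

Calegari \cite{Cal04} used a different covering argument to bound the Euler class of a $C^1$ action of $\Z^2$ with a proper orbit.

\begin{prop}\label{discrete}
Let $\Sigma$ be a closed oriented surface of genus $\kappa\ge1$. Suppose $\pi_1(\Sigma)$ acts on $\R^2$ by orientation preserving homeomorphisms, preserving a closed discrete set $Z$. Suppose that, for arbitrarily large $m$, the action preserves a partition of $Z$ into $m$ nonempty sets. Then the Euler number $e$ of the action satisfies $|e|\le2\kappa-2$.
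\end{prop}

\begin{proof}
We may assume that a closed disk $D$ about the origin misses $Z$. Let $a_j,b_j$ be standard generators of $\pi_1(\Sigma)$. Compose each with a compactly supported homeomorphism of $\R^2\setminus Z$ to obtain homeomorphisms $a_j',b_j'$ which are the identity on $D$. Put
$$w=\prod_{j=1}^\kappa[a_j',b_j'].$$
Then $w$ is the identity on $D$, on $Z$, and outside some large round disk $\Delta$ whose boundary misses $Z$.

Lift each $a_j'$ and $b_j'$ to $\hY$ so that it is the identity over $D$. The resulting lift of $w$ is the identity over $D$. Near infinity it equals $z^{\pm e}$, by the description of the Euler class in Construction \ref{extension}. So on the annulus $\Delta\setminus\inte D$, with $Z$ ignored, $w$ is isotopic relative to the boundary to the $\pm e$--th power of the Dehn twist.

If we keep track of $Z$, then $w$ is a pure mapping class of this annulus with $k=|Z\cap\Delta|$ punctures. It is therefore a product of some number $C$ of Dehn twists. The numbers $k$ and $C$ are chosen before any partition of $Z$.

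Let $Z=Z_1\sqcup\dots\sqcup Z_m$ be an invariant partition. Put $\Lambda_i=\Lambda_{Z_i}$ and choose $\lambda_i\in\Lambda_i$. For an order isomorphism $f\colon\Lambda_i\to\Lambda_j$ commuting with $\tau$, let $\nu(f)$ be the least integer $n$ with $f\lambda_i\le\tau^n\lambda_j$. Directly from the definition,
$$\nu(ff')\le\nu(f)+\nu(f'),\qquad\nu(f)+\nu(f^{-1})\le1.$$

Each $a_j'$ and $b_j'$ permutes the sets $\Lambda_i$ by such isomorphisms, and $w$ preserves each $\Lambda_i$. Expand $w|_{\Lambda_i}$ as a composition of $4\kappa$ isomorphisms. As $i$ runs from $1$ to $m$, each of the $2\kappa m$ isomorphisms induced by the generators occurs once, and so does its inverse. The same is true for $w^{-1}$. Therefore
$$\sum_{i=1}^m\nu(w^{\pm1}|_{\Lambda_i})\le2\kappa m.$$

At least $m-k$ of the sets $Z_i$ miss $\Delta$. Choose the sign so that $w^{\pm1}$ acts as $\tau^{|e|}$ on the corresponding sets $\Lambda_i$. For each remaining $i$, \eqref{twist} gives $\nu(w^{\pm1}|_{\Lambda_i})\ge-C$. Hence
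$$(m-k)|e|-kC\le2\kappa m.$$
Letting $m\to\infty$ gives $|e|\le2\kappa=2-\chi(\Sigma)$.

The hypotheses pass to finite covers of $\Sigma$. For a connected cover of degree $n$ we obtain $n|e|\le2-n\chi(\Sigma)$. Now let $n\to\infty$.
\end{proof}

\subsection{The Thurston norm}

\begin{proof}[Proof of Theorem C]
We verify \eqref{MW} for $e=e(X)$. Since $M$ is aspherical, we may assume that $\Sigma$ is not a sphere.

If $X$ has no closed orbit, then $G$ acts freely on $P$. By Theorem B, $e(X)$ is the Euler class of an action on the circle, and the Milnor--Wood inequality applies.

Otherwise, let $p\in P$ correspond to a lift of a closed orbit. Its stabilizer is an infinite cyclic group $\langle g\rangle$. The lifts of a closed orbit form a locally finite family, so $Z=Gp$ is closed and discrete.

We claim that $g$ lies in subgroups of arbitrarily large finite index. If not, there is a smallest finite index subgroup $G_1$ containing $g$. Every finite quotient of $G_1$ is then generated by the image of $g$. By residual finiteness $G_1$ is abelian. Being finitely generated and torsion free, with only cyclic finite quotients, it is cyclic. This is impossible.

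If $G_0\ni g$ has index $m$, then the sets $hG_0p$, for $hG_0\in G/G_0$, form a $G$--invariant partition of $Z$ into $m$ nonempty sets. So Proposition \ref{discrete} applies to the action of $\pi_1(\Sigma)$ on $P$, and gives \eqref{MW}.
\end{proof}

\end{document}
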